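# A short proof of the He–Li–Xu estimate for the Monge–Ampère mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Xu bounded the Monge–Ampère mass of a plurisubharmonic function on a ball in $\mathbb C^2$ in terms of its radial derivative. Their proof uses Sasakian geometry and a Pohozaev inequality. We prove the estimate by one contraction with the Euler vector field, followed by Stokes' theorem. The proof works in every dimension, which answers a question of theirs. We also show that their constant $4$ is optimal.

## 1. Introduction

We work in $\mathbb C^n$, $n\ge2$. Let $B_R$ be the open ball of radius $R$ about the origin, $S_R$ its boundary, and $\sigma$ the surface measure on $S_R$ normalized to have mass $1$. Put
$$
d^c=\frac{i}{2\pi}(\bar\partial-\partial),\qquad t=\log|z|,\qquad \omega=dd^ct .
$$
Thus $dd^c=\frac i\pi\partial\bar\partial$ and $(dd^ct)^n=\delta_0$. The operator $d^c$ of [HLX] is $\pi$ times ours.

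Let $\mathcal P$ be the class of functions that are plurisubharmonic (psh) on a ball about the origin and locally bounded outside the origin. Radii are always taken smaller than the radius of that ball. For $u\in\mathcal P$ and $1\le k\le n$, write
$$
\dot u=r\,\partial_ru,\qquad L_R(u)=\|\dot u\|_{L^\infty(B_R)},\qquad 
M_k(u,R)=\int_{B_R}(dd^cu)^k\wedge\omega^{n-k}.
$$
The last integral includes any mass at the origin. The Lelong number, the residual mass and the directional Lipschitz constant of $u$ at $0$ are, respectively,
$$
\nu_u=\lim_{R\to0}M_1(u,R),\qquad \tau_u=\lim_{R\to0}M_n(u,R),\qquad \kappa_u=\lim_{R\to0}L_R(u).
$$

### Known results

The main estimate of He, Li and Xu [HLX, Theorem 1.1] states that if $n=2$ and $u\in\mathcal P$ is $C^2$ outside the origin, then
$$
\int_{B_R}(dd^cu)^2\le 4\,L_R(u)\int_{S_R}\dot u\,d\sigma. \tag{1}
$$
They compute the complex Hessian in a frame adapted to the Sasakian structure of the sphere and derive a decomposition formula for $\int_{S_R}d^cu\wedge dd^cu$. They then apply a Pohozaev inequality on each complex line through the origin. This is the only earlier proof of (1) that I know. They describe the obstacles to their method in $\mathbb C^3$, and ask whether an estimate like (1) holds in all dimensions.

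By regularization they deduce from (1) that $\tau_u\le4\kappa_u\nu_u$ when $n=2$ and $\kappa_u<\infty$ [HLX, Theorem 1.2]. Deng, Li, Liu, Wang and Zhou [DLLWZ] improved this consequence to
$$
\tau_u\le\kappa_u^{\,n-1}\nu_u \tag{2}
$$
in every dimension. They obtain it from a more general theorem, proved by adding variables and using Crofton's formula and Teissier-type inequalities. Inequality (2) concerns only the limit $R\to0$ and does not give (1). Without an extra hypothesis, $\nu_u=0$ does not imply $\tau_u=0$, as Li and Xia [LX] have shown.

### Results of this paper

**Theorem A.** *Let $n\ge 2$, let $u\in\mathcal P$ be $C^2$ outside the origin, and suppose that $L=L_R(u)<\infty$. Then*
$$
M_1(u,R)=\int_{S_R}\dot u\,d\sigma,\qquad M_k(u,R)\le 2kL\,M_{k-1}(u,R)\quad(2\le k\le n). \tag{3}
$$
*Consequently,*
$$
\int_{B_R}(dd^cu)^n\le 2^{n-1}\,n!\;L^{n-1}\int_{S_R}\dot u\,d\sigma .
$$

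For $n=2$ this is exactly (1), with the same hypotheses and the same constant. (When $L_R(u)=\infty$, (1) asserts nothing.) The formula for $M_1$ is the classical Lelong–Jensen formula. The following points are new.

1. **The proof of (1), in Section 2.** A two-line computation with differential forms replaces the Sasakian frames, the Hopf coordinates, the decomposition formula and the Pohozaev inequality.
2. **The estimate for $n\ge3$.** It needs no additional argument and answers the question in [HLX].
3. **The optimality of the constant $4$ in (1), in Section 4.** Thus the improvement from $4$ to $1$ in (2) is impossible at a fixed radius. I do not claim that our constant is optimal for $n\ge3$.

Section 3 gives a direct proof of (2) in a few lines, so that both estimates of [HLX] are proved here in full. That section uses a classical device of Demailly, and I claim no novelty for it.

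### Background

We use only the basic properties of the Bedford–Taylor–Demailly product [D, Chapter III, §§3–5]. For $u_1,\dots,u_n\in\mathcal P$, the product $dd^cu_1\wedge\dots\wedge dd^cu_n$ is a positive Radon measure. It is local, symmetric, multilinear and weakly continuous along decreasing sequences in $\mathcal P$. It is the ordinary wedge product wherever the functions are $C^2$. Stokes' theorem takes the following form.

**(S)** *The mass of this measure on $B_R$ depends only on the restrictions of the $u_j$ to a neighbourhood of $S_R$.*

Indeed, suppose that $u_1=v_1$ near $S_R$. Replacing $u_1$ by $v_1$ changes the measure on $B_R$ by $dd^c$ of the compactly supported current $(v_1-u_1)\,dd^cu_2\wedge\dots\wedge dd^cu_n$, so the mass does not change. Now change one factor at a time.

## 2. Proof of Theorem A

On $\mathbb C^n\setminus\{0\}$, put
$$
Z=2\sum_{j=1}^n z_j\frac{\partial}{\partial z_j},\qquad \theta=-\frac i\pi\,\partial t .
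$$
Then $Zt=1$, $\operatorname{Re}Zu=\dot u$ and $d\theta=\omega$. Since $Z$ has holomorphic coefficients, contraction with $Z$ gives
$$
\iota_Z\,dd^cu=\frac i\pi\,\bar\partial(Zu),\qquad \iota_Z\,\omega=\frac i\pi\,\bar\partial(Zt)=0. \tag{4}
$$

**Step 1: an identity.** Assume first that $u$ is smooth, psh, and constant near the origin. Fix $1\le k\le n$ and set
$$
T=(dd^cu)^{k-1}\wedge\omega^{n-k},\qquad \Omega=(dd^cu)^k\wedge\omega^{n-k}.
$$
The form $\partial t\wedge\Omega$ has degree $2n+1$, so it is zero. Contracting it with $Z$ and using (4), we obtain
$$
\Omega=\partial t\wedge\iota_Z\Omega=k\,\bar\partial(Zu)\wedge\theta\wedge T=k\,d(Zu)\wedge\theta\wedge T .
$$
The last equality holds because $\theta\wedge T$ has bidegree $(n,n-1)$. Now $Zu$ vanishes near the origin and $d(\theta\wedge T)=\omega\wedge T$, so Stokes' theorem gives
$$
M_k(u,R)=k\int_{S_R}(Zu)\,\theta\wedge T-k\int_{B_R}(Zu)\,\omega\wedge T .
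$$

Both integrals are taken against positive measures. The form $\omega\wedge T$ is a product of semipositive $(1,1)$-forms. So is
$$
dt\wedge\theta\wedge T=\frac i\pi\,\partial t\wedge\bar\partial t\wedge T,
$$
which says that $\theta\wedge T$ restricts to a nonnegative form on $S_R$ with its boundary orientation. Taking real parts therefore yields
$$
\boxed{\;M_k(u,R)=k\int_{S_R}\dot u\;\theta\wedge T-k\int_{B_R}\dot u\;\omega\wedge T.\;} \tag{5}
$$

**Step 2: the estimate.** If $k\ge2$, then $T$ vanishes near the origin. By Stokes' theorem the two measures in (5) have the same mass:
$$
\int_{S_R}\theta\wedge T=\int_{B_R}\omega\wedge T=M_{k-1}(u,R).
$$
Since $|\dot u|\le L$, identity (5) gives $M_k(u,R)\le2kL\,M_{k-1}(u,R)$.

If $k=1$, then $\omega\wedge T=\omega^n=0$ outside the origin. On $S_R$ we have $\theta\wedge T=d^ct\wedge\omega^{n-1}$. This measure is unitarily invariant and has mass $1$, so it equals $\sigma$. Hence (5) reads $M_1(u,R)=\int_{S_R}\dot u\,d\sigma$.

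This proves (3) for smooth psh functions that are constant near the origin. It follows for $C^2$ psh functions that are constant near the origin, because their mollifications converge in $C^2(\overline B_R)$.

**Step 3: the origin.** Now let $u$ be as in the theorem, and let $\varepsilon>0$. Choose a smooth convex function $\chi$ on $\mathbb R$ that is constant near $-\infty$ and satisfies $\chi(s)=s$ for $s\ge\min_{S_R}(u+\varepsilon t)-1$. Then $0\le\chi'\le1$. Put
$$
w=\chi(u+\varepsilon t).
$$
Since $u$ is bounded above near the origin, $u+\varepsilon t\to-\infty$ there. So $w$ is a $C^2$ psh function that is constant near the origin. Moreover $|\dot w|\le L+\varepsilon$ on $\overline B_R$, and $w=u+\varepsilon t$ near $S_R$.

By (S), $M_k(w,R)=M_k(u+\varepsilon t,R)$ for $1\le k\le n$. Step 2, applied to $w$, therefore gives
$$
M_1(u+\varepsilon t,R)=\int_{S_R}\dot u\,d\sigma+\varepsilon,\qquad
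M_k(u+\varepsilon t,R)\le2k(L+\varepsilon)\,M_{k-1}(u+\varepsilon t,R)\quad(k\ge2).
$$
By multilinearity, these masses are polynomials in $\varepsilon\ge 0$. Letting $\varepsilon\to0$ proves (3). ∎

*Attribution.* For $n=k=2$, the two terms of (5) correspond to the two terms estimated in [HLX], once their Pohozaev identity has been applied. Contracting a holomorphic vector field with a form that vanishes for degree reasons is a familiar device in Kähler geometry, for example in work on the Futaki invariant. A Pohozaev identity for the Dirichlet problem for complex Hessian equations is due to Chi Li [L]. It is not used here.

## 3. The residual mass

**Theorem B** ([HLX] for $n=2$ with constant $4$; [DLLWZ] in general). *If $u\in\mathcal P$ and $\kappa_u<\infty$, then $\tau_u\le\kappa_u^{\,n-1}\nu_u$. In particular, $\nu_u=0$ implies $\tau_u=0$.*

The proof glues $u$ to a multiple of $\log|z|$, as in the proof of Demailly's comparison theorem [D, Chapter III, §7]. An argument of Cegrell recorded in [W, §2] also derives the zero-mass conclusion from a logarithmic lower bound.

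*Proof.* Let $\gamma>\kappa_u$, and choose $R$ with $L=L_R(u)<\gamma$. Fix $0<s<1$. Since psh functions lie in $W^{1,1}_{\rm loc}$, integration along rays gives
$$
u(sz)\ge u(z)+L\log s
$$
for almost every $z\in B_R$. Both sides are psh in $z$, so the inequality holds everywhere in $B_R$. Taking $z\in S_{R/2}$, where $u$ is bounded, we find that $u\ge Lt-C_0$ near the origin for some constant $C_0$.

Fix $r<R$. Choose $C$ so large that $\gamma t+C>u$ near $S_r$, and put
$$
v=\max(u,\gamma t+C).
$$
Then $v=\gamma t+C$ near $S_r$. Also $v=u$ near the origin, because $\gamma>L$. By locality, positivity and (S),
$$
\tau_u\le\int_{B_r}dd^cu\wedge(dd^cv)^{n-1}=\gamma^{n-1}M_1(u,r).
$$
Let $r\to0$, and then let $\gamma\downarrow\kappa_u$. ∎

## 4. Two complements

Neither result of this section is needed for Theorems A and B.

**Proposition C.** *The constant $4$ in (1) cannot be lowered, even for smooth psh functions on $\mathbb C^2$.*

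*Proof.* Inequality (1) is invariant under dilations, so take $R=1$. Fix $0<a<1$ and let $0<\delta<\min(a,1-a)$. Error terms below refer to $\delta\to0$ with $a$ fixed.

The function
$$
\psi=|z|^2-1-|z_2-a|^2=|z_1|^2+2a\operatorname{Re}z_2-1-a^2
$$
is psh. Choose a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,-\delta^2]$ and $\chi'=1$ on $[-\delta^2/2,\infty)$. Fix a smooth subharmonic function $W$ on $\mathbb C$, independent of $\delta$, with $W(\zeta)=\log|\zeta|$ for $|\zeta|\ge1/2$. Define
$$
v=\chi(\psi),\qquad w=W\Big(\frac{z_2-a}{\delta}\Big),\qquad \varepsilon=\delta^{3/2},\qquad u=v+\varepsilon w-\operatorname{Re}z_2 .
$$
Then $u$ is smooth and psh on $\mathbb C^2$. In the $z_2$-plane, $\mu=dd^cw$ is a probability measure supported in $\{|z_2-a|\le\delta/2\}$. We estimate the three quantities in (1).

*The supremum.* Let $E=\overline B_1\cap\{\psi\ge-\delta^2\}$. On $\overline B_1\setminus E$ we have $\dot v=0$. On $E$ we have $|z_2-a|\le\delta$ and $1-\delta^2\le|z|^2\le1$, so
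$$
\dot\psi=2|z|^2-2\operatorname{Re}\big(\bar z_2(z_2-a)\big)\in[0,\,2+2\delta].
$$
Hence $0\le\dot v\le2+2\delta$ on $E$, and $-1\le\dot v-\operatorname{Re}z_2\le2-a+3\delta$ on all of $\overline B_1$. Since $\nabla W$ is bounded, $\varepsilon|\dot w|=O(\delta^{1/2})$ on $\overline B_1$. Thus
$$
L_1(u)\le2-a+o(1).
$$

*The mean.* Under $\sigma$, the coordinate $z_2$ is uniformly distributed in the unit disc. Therefore $\int\operatorname{Re}z_2\,d\sigma=0$ and $\int\dot v\,d\sigma\le3\delta^2=o(\varepsilon)$. By Green's formula, the mean of $\dot w$ on the circle $|z_2|=s$ equals $\mu(\{|z_2|<s\})$. This is at most $1$, and it vanishes for $s\le a-\delta$. Thus
$$
\int_{S_1}\dot u\,d\sigma\le\varepsilon\,\big(1-a^2+o(1)\big).
$$

*The mass.* For $\zeta\in\operatorname{supp}\mu$, let $D_\zeta=B_1\cap\{z_2=\zeta\}$. On $\partial D_\zeta$ we have $\psi=-|\zeta-a|^2\ge-\delta^2/4$. So $v(\cdot,\zeta)=|z_1|^2+\text{const}$ near $\partial D_\zeta$, and $\int_{D_\zeta}dd^cv=2(1-|\zeta|^2)$. By positivity and Fubini's theorem,
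$$
\int_{B_1}(dd^cu)^2\ge2\varepsilon\int_{B_1}dd^cv\wedge dd^cw
=4\varepsilon\int(1-|\zeta|^2)\,d\mu(\zeta)=4\varepsilon\,\big(1-a^2+o(1)\big).
$$

Letting $\delta\to0$ shows that any constant valid in (1) is at least $4/(2-a)$. Now let $a\to1$. ∎

**Proposition D.** *The inequalities $M_k(u,R)\le2kL\,M_{k-1}(u,R)$, $2\le k\le n$, hold for every $u\in\mathcal P$ with $L=L_R(u)<\infty$, without any smoothness assumption.*

*Proof.* Let $\rho$ be a smooth radial probability density supported in $B_1$. For $0<\delta<1$ and $|z|<R/(1+\delta)$, put
$$
u_\delta(z)=\int u\big(z+\delta|z|\xi\big)\,\rho(\xi)\,d\xi .
$$
The substitution $y=z+\delta|z|\xi$ shows that $u_\delta$ is smooth outside the origin. By subharmonicity, $u_\delta$ decreases to $u$ as $\delta\downarrow0$.

Since $\rho$ is radial, $u_\delta$ is an average of the functions $z\mapsto u(z+\delta s\,gz)$ with $0\le s\le1$ and $g\in U(n)$. Each of these is $u$ composed with an invertible complex linear map, and such maps commute with dilations. Hence $u_\delta$ is psh and $|\dot u_\delta|\le L$.

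For $r<R$, Theorem A and weak convergence of the measures give
$$
M_k(u,r)\le\liminf_{\delta\to0}M_k(u_\delta,r)\le2kL\limsup_{\delta\to0}M_{k-1}(u_\delta,r)\le2kL\,M_{k-1}(u,R).
$$
Let $r\uparrow R$. ∎
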